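\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\title[Invariant Measures in Stochastic Electroconvection]{A Short Proof of the Existence of Invariant Measures in Stochastic Electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abdo and Ignatova that the two-dimensional electroconvection model with additive noise has an invariant measure. Solutions are constructed one Brownian path at a time. Their existence and uniqueness, the weak Feller property and tightness are all derived from one moment bound and one Fourier inequality for the electric force.
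\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In electroconvection, a surface charge density $q$ is carried by a two-dimensional incompressible fluid and acts back on the fluid velocity $u$ through the electric field. With additive noise and no applied potential, the equations on the torus $\TT^2=[0,2\pi]^2$ are
\begin{equation}\label{model}
\begin{cases}
dq+(u\cdot\na q+\La q)\,dt=\sum_{l=1}^n\tilde g_l\,dW_l,\\
du+(u\cdot\na u-\Delta u+\na p)\,dt=(f-qRq)\,dt+\sum_{l=1}^n g_l\,dW_l,\\
\na\cdot u=0.
\end{cases}
\end{equation}
Here $\La=(-\Delta)^{1/2}$, $R=\na\La^{-1}$ is the Riesz transform, $p$ is the pressure, and $W_1,\dots,W_n$ are independent standard Brownian motions. Throughout the paper $f$, $g_l$ and $\tilde g_l$ do not depend on time and have mean zero, $f$ and $g_l$ are divergence-free, and
\begin{equation}\label{hyp}
f\in L^2,\qquad g_l\in H^1,\qquad \tilde g_l\in L^4 .
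\end{equation}

For the deterministic model, global regularity in bounded domains is due to Constantin, Elgindi, Ignatova and Vicol \cite{CEIV}, and the global attractor on the torus to Abdo and Ignatova \cite{AI1}. The main theorem of their paper \cite{AI2} states that the transition kernels of \eqref{model} on $L^4\times H^1$ have an invariant measure when $f$ is smooth and $g_l,\tilde g_l\in H^1$. To define the kernels, they prove moment bounds of all orders for a viscous approximation and take weak limits. They then identify the limiting drift by the Minty--Browder method of \cite{MS}, using a commutator estimate from \cite{AI1}. Tightness comes from a further chain of moment bounds, ending with one for $q$ in $H^{3/2}$. The later work of Abdo, Glatt-Holtz and Ignatova \cite{AGI} obtains an invariant measure on $H^{1/2}\times H^2$ for less regular noise. It keeps the moment hierarchy, the commutator estimate and the Minty--Browder construction.

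In this paper we prove the theorem under \eqref{hyp} without any of these (Theorem~\ref{main}). The proof includes the construction of the kernels and quotes no result on electroconvection. The drift has to be identified in \cite{AI2,AGI} because weak limits are taken in space, time and the random outcome together. In the space variable alone, however, $qRq$ is weakly continuous. The reason is the identity
\begin{equation}\label{identity}
|j+k|^2=(|j|-|k|)^2+|j||k|\,\Big|\frac{j}{|j|}+\frac{k}{|k|}\Big|^2 ,
\end{equation}
which also gives the estimate needed for uniqueness. We therefore fix the outcome and pass to the limit by the Arzel\`a--Ascoli theorem. Only one moment bound is then required, and its main term is
\begin{equation}\label{keyquantity}
\E\int_0^T\big(\|q\|_{L^4}^4+\|\Delta u\|_{L^2}^2\big)\,dt=O(1+T).
\end{equation}
The integrand in \eqref{keyquantity} bounds the rate at which two solutions separate in $H^{-1/2}\times L^2$, which gives the Feller property in that norm. Its sublevel sets are compact in the same norm, which gives tightness.

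The individual devices have precedents. The stability estimate (Proposition~\ref{stability}), with its cancellation, and the two It\^o identities we use are in \cite{AI2}. The $L^4$ Poincar\'e inequality \eqref{poincare} is known from \cite{CGV,AI1}. Symmetrization was used to prove weak continuity of the surface quasigeostrophic nonlinearity by Resnick \cite{R} and Marchand \cite{M}. Pathwise treatment of additive noise goes back to Bensoussan and Temam \cite{BT}, and subsequences depending on the outcome are combined with uniqueness by Marinelli and Scarpa \cite{MaS}. A pathwise construction for \eqref{model} is mentioned in \cite[Section 3]{AGI}, but it estimates the solution minus a stochastic convolution and needs smoother noise. Averaging in a weak topology is the idea of Maslowski and Seidler \cite{MSe}; see also \cite{BF}. In view of \cite{AGI}, we do not claim the weaker hypothesis on $\tilde g_l$, or the omission of the $H^{3/2}$ bound, as new. Our contribution is the reduction of the whole proof to \eqref{identity} and \eqref{keyquantity}.

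Section~\ref{sec2} constructs the solutions, and Section~\ref{sec3} establishes the Markov and Feller properties. The invariant measure is obtained in Section~\ref{sec4}. Section~\ref{sec5} notes that the same proof applies to dissipation of order $\alpha\in(1,2)$.

\section{Pathwise Existence and Uniqueness of Solutions}\label{sec2}

We work with pairs $X=(q,u)$ in which both components have mean zero and $u$ is divergence-free. We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\|\phi\|_{H^s}=\|\La^s\phi\|_{L^2}$, and $\bH^s$ for the pairs with both components in $H^s$. The spaces $\cH$ and $\cV$ are given by the norms
\[
\|X\|_{\cH}^2=\|q\|_{H^{-1/2}}^2+\|u\|_{L^2}^2,\qquad
\|X\|_{\cV}^2=\|q\|_{L^4}^2+\|\na u\|_{L^2}^2 .
\]
They are called $\dot\cH$ and $\dot\cV$ in \cite{AI2}. Constants $c,C$ are universal, $\Gamma$ depends only on $f,g_l,\tilde g_l$, and all may change from line to line.

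Define $\cE,\cD:\cH\to[0,\infty]$, and $N_T$ on $C([0,T];\cH)$, by
\begin{gather*}
\cE(X)=\|q\|_{L^4}^4+\|\na u\|_{L^2}^2,\qquad
\cD(X)=\|q\|_{L^4}^4+\|\Delta u\|_{L^2}^2,\\
N_T(X)=\sup_{0\le t\le T}\cE(X(t))+\int_0^T\cD(X(t))\,dt .
\end{gather*}
By Rellich's theorem and weak lower semicontinuity of norms, the sets $\{\cE\le M\}$, $\{\cD\le M\}$ and the closed balls of $\cV$ are compact in $\cH$. Thus $\cE$, $\cD$ and, by Fatou's lemma, $N_T$ are lower semicontinuous. As $\cV$ is separable, it also follows that the two norms define the same Borel subsets of $\cV$.

Let $\Pi$ be the Leray projector and, for $0\le\eps\le1$, let
\[
A_\eps X=(\La q-\eps\Delta q,\,-\Delta u),\qquad
B(X)=\big(\na\cdot(uq),\ \Pi(\na\cdot(u\otimes u)+qRq)\big).
\]
The term $qRq$ has mean zero because $R$ is skew-adjoint. Since $H^1\subset L^4$ and $R$ is bounded on $L^4$,
\begin{equation}\label{AB}
\|A_\eps X\|_{\bH^{-2}}\le C\|X\|_{\cV},\qquad \|B(X)\|_{\bH^{-1}}\le C\|X\|_{\cV}^2 .
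\end{equation}
Given a path $h\in C([0,T];\cH)$, an \emph{$\eps$-solution with input $h$} is a path $X\in C([0,T];\cH)$ such that $N_T(X)<\infty$ and
\begin{equation}\label{eq}
X(t)+\int_0^t\big(A_\eps X+B(X)\big)\,ds=h(t),\qquad 0\le t\le T.
\end{equation}
For $\eps=0$ we simply say \emph{solution}. The system \eqref{model} with initial value $X_0$ is \eqref{eq} with $\eps=0$ and the random input
\[
h=X_0+\xi,\qquad \xi(t)=t\,(0,f)+\sum_{l=1}^n(\tilde g_l,g_l)W_l(t).
\]
The first three propositions are deterministic.

\begin{prop}\label{force}
For mean-zero functions $a,b\in L^2$ and a vector field $v\in H^2$,
\begin{equation}\label{tri}
|(aRb+bRa,v)|\le C\|a\|_{L^2}\|b\|_{H^{-1/2}}\|\Delta v\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
By density we may take trigonometric polynomials, with Fourier coefficients $a_k,b_k,v_k$. Let $a^*,b^*,v^*$ have coefficients $|k|^{-1/2}|a_k|$, $|k|^{-1/2}|b_k|$ and $|k||v_k|$, $k\ne0$. Expanding the squares verifies \eqref{identity}, so $\big|\frac j{|j|}+\frac k{|k|}\big|\le|j|^{-1/2}|k|^{-1/2}|j+k|$. The left side of \eqref{tri} therefore equals
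\[
4\pi^2\Big|\sum_{j,k\neq0}a_jb_k\Big(\frac j{|j|}+\frac k{|k|}\Big)\cdot v_{-j-k}\Big|
\le\int_{\TT^2}a^*b^*v^*\,dx\le\|a^*\|_{L^4}\|b^*\|_{L^2}\|v^*\|_{L^4}.
\]
The embedding $H^{1/2}\subset L^4$ gives \eqref{tri}.
\end{proof}

\begin{prop}[Stability]\label{stability}
Let $X_1,X_2$ be solutions on $[0,T]$ whose inputs differ by a constant path. Then
\begin{equation}\label{stab}
\|X_1(t)-X_2(t)\|_{\cH}^2\le e^{CN_T(X_1)}\|X_1(0)-X_2(0)\|_{\cH}^2,\qquad 0\le t\le T.
\end{equation}
In particular, each input has at most one solution.
\end{prop}

\begin{proof}
The difference $(\rho,w)=X_1-X_2$ satisfies
\begin{align*}
\partial_t\rho+\La\rho&=-\na\cdot(u_1\rho+wq_2),\\
\partial_tw-\Delta w&=-\Pi(w\cdot\na u_1+u_2\cdot\na w+\rho Rq_1+q_2R\rho).
\end{align*}
We pair these equations with $(\La^{-1}\rho,w)$. This pair is bounded in $\bH^1$ and the right sides are bounded in $\bH^{-1}$, so the pairing is justified by truncating in frequency and removing the truncation. The two terms containing $q_2$ cancel, and $(u_2\cdot\na w,w)=0$. With $y=\|(\rho,w)\|_{\cH}$ and $z^2=\|\rho\|_{L^2}^2+\|\na w\|_{L^2}^2$, we are left with
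\begin{equation}\label{diff}
\frac12\frac{d}{dt}y^2+z^2=(\rho R\rho,u_1)-(w\cdot\na u_1,w)-(\rho Rq_1,w).
\end{equation}
Ladyzhenskaya's inequality gives $\|w\|_{L^4}^2\le Cyz$. By \eqref{tri} and H\"older's inequality, the first two terms on the right are at most $C\|\Delta u_1\|_{L^2}\,yz$ and the third is at most $C\|q_1\|_{L^4}\,y^{1/2}z^{3/2}$. By Young's inequality their sum is at most $z^2+C\cD(X_1)y^2$, and Gr\"onwall's lemma gives \eqref{stab}.
\end{proof}

\begin{prop}[Compactness]\label{compact}
Let $\eps_k\in[0,1]$ tend to $0$, let $h_k\to h$ in $C([0,T];\cH)$, and let $X_k$ be an $\eps_k$-solution with input $h_k$ and $N_T(X_k)\le M<\infty$. Then $h$ has a solution $X$, $X_k\to X$ in $C([0,T];\cH)$, and $N_T(X)\le\liminf_k N_T(X_k)$.
\end{prop}

\begin{proof}
By \eqref{AB}, the paths $X_k-h_k$ are uniformly Lipschitz in $\bH^{-2}$, so the $X_k$ are equicontinuous in $\bH^{-2}$. They take values in the compact set $\{\cE\le M\}\subset\cH$, on which the metrics of $\cH$ and $\bH^{-2}$ are uniformly equivalent. By the Arzel\`a--Ascoli theorem, $(X_k)$ is relatively compact in $C([0,T];\cH)$.

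Let $X=(q,u)$ be the limit of a subsequence, so that $N_T(X)\le M$. Along this subsequence and at each time, $u_k\to u$ strongly and $q_k\to q$ weakly in $L^2$. Hence $u_kq_k\to uq$ and $u_k\otimes u_k\to u\otimes u$ as distributions. Moreover, \eqref{tri} with $a=q_k+q$ and $b=q_k-q$ gives
\[
\|q_kRq_k-qRq\|_{H^{-2}}\le C\|q_k+q\|_{L^2}\|q_k-q\|_{H^{-1/2}}\to0 .
\]
Testing \eqref{eq} with smooth functions and using \eqref{AB} and dominated convergence, we see that $X$ is a solution with input $h$. It is unique, so the whole sequence converges. The last claim is the lower semicontinuity of $N_T$.
\end{proof}

We turn to the moment bound. For $0<\alpha<2$ and $\phi,\psi\in H^1$, the kernel formula for the periodic fractional Laplacian \cite{CC,RS} reads, in symmetric form,
\begin{equation}\label{kernel}
(\La^\alpha\phi,\psi)=c_\alpha\iint_{\TT^2\times\TT^2}\sum_{m\in\mathbb Z^2}\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y+2\pi m|^{2+\alpha}}\,dx\,dy,\qquad c_\alpha>0.
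\end{equation}
Take $\phi=q$ and $\psi=q^3$, where $q\in H^3$ has mean zero. Every term is nonnegative. Keeping only $m=0$ and using that $|x-y|$ is bounded, we get
\begin{equation}\label{poincare}
(\La q,q^3)\ge c\iint(q(x)-q(y))(q(x)^3-q(y)^3)\,dx\,dy=8\pi^2c\,\|q\|_{L^4}^4 .
\end{equation}
Let $J_\eps=e^{\eps\Delta}$, which is a contraction on $L^4$ and on every $H^s$.

\begin{prop}[Moment bound]\label{moment}
Let $X_0\in\cV$, $T>0$ and $0<\eps\le1$. Almost surely there is an $\eps$-solution $X^\eps$ on $[0,T]$ with input $h^\eps=J_\eps(X_0+\xi)$, and
\begin{equation}\label{mom}
\E N_T(X^\eps)\le C\cE(X_0)+\Gamma(1+T).
\end{equation}
\end{prop}

\begin{proof}
For $\eps>0$ the problem is a semilinear heat equation with an input that is smooth in space. Its mild form is
\begin{equation}\label{mild}
X(t)=h^\eps(t)-\int_0^te^{-(t-s)A_\eps}\big(A_\eps h^\eps+B(X)\big)\,ds,
\qquad \|e^{-tA_\eps}\|_{\bH^r\to\bH^{r+7/4}}\le C_\eps t^{-7/8}.
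\end{equation}
The quadratic map $B$ is bounded from $\bH^r$ to $\bH^{r-1}$ for $r>1$, since $H^r$ is an algebra. It is bounded from $\bH^{3/4}$ to $\bH^{-1/2}$, since $H^{3/4}\cdot H^{3/4}\subset H^{1/2}$. Picard iteration gives an adapted maximal solution $X^\eps=(q,u)\in C([0,\tau);\bH^3)$, which is unbounded in $\bH^3$ if $\tau<\infty$. By \eqref{AB} and \eqref{mild}, a bound in $\cV$ on a finite interval gives successively bounds in $\bH^{r}$ for $r=\frac34,\frac54,2,\frac{11}4,3$. Hence the continuous nondecreasing process $N_t=N_t(X^\eps)$ tends to infinity as $t\uparrow\tau$ if $\tau<\infty$.

Before $\tau$, $X^\eps$ is an It\^o process in $\bH^1$. Since $(u\cdot\na q,q^3)=0$ and, on $\TT^2$, $(u\cdot\na u,\Delta u)=0$, It\^o's formula gives
\begin{align*}
d\|q\|_{L^4}^4&=\Big[-4(\La q,q^3)-12\eps\|q\na q\|_{L^2}^2+6\sum_l\|qJ_\eps\tilde g_l\|_{L^2}^2\Big]dt+4\sum_l(q^3,J_\eps\tilde g_l)\,dW_l,\\
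d\|\na u\|_{L^2}^2&=\Big[2(qRq-J_\eps f-\Delta u,\Delta u)+\sum_l\|\na J_\eps g_l\|_{L^2}^2\Big]dt+2\sum_l(\na u,\na J_\eps g_l)\,dW_l .
\end{align*}
By \eqref{poincare} and Young's inequality, the first bracket is at most $-c\|q\|_{L^4}^4+\Gamma$ and the second is at most $-\|\Delta u\|_{L^2}^2+C\|q\|_{L^4}^4+\Gamma$. Adding a large universal multiple of the first identity to the second, we obtain
\[
\cE(X^\eps(t))+\int_0^t\cD(X^\eps)\,ds\le C\cE(X_0)+\Gamma t+Z_t,
\]
where $Z$ is a local martingale with $Z_0=0$ and
\[
\langle Z\rangle_t\le\Gamma\int_0^t\big(\|q\|_{L^4}^6+\|\na u\|_{L^2}^2\big)\,ds\le\Gamma\big(N_t^{3/2}+N_t\big).
\]
For $M>\cE(X_0)$ let $\sigma=T\wedge\inf\{t<\tau:N_t\ge M\}$, so that $\sigma<\tau$ and $N_\sigma\le M$. The Burkholder--Davis--Gundy inequality $\E\sup_{t\le\sigma}|Z_t|\le C\E\langle Z\rangle_\sigma^{1/2}$ yields
\[
\E N_\sigma\le C\cE(X_0)+\Gamma T+\Gamma\,\E\big(N_\sigma^{3/4}+N_\sigma^{1/2}\big)
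\le C\cE(X_0)+\Gamma(1+T)+\tfrac12\E N_\sigma .
\]
This bounds $\E N_\sigma$ independently of $M$. As $N_\sigma=M$ on $\{\tau\le T\}$, that event is null. Letting $M\to\infty$ gives \eqref{mom} by monotone convergence.
\end{proof}

\begin{thm}\label{wellposed}
Let $X_0\in\cV$. Almost surely, \eqref{model} has a unique solution $X=X(\cdot\,;X_0)$ with initial value $X_0$ on every interval $[0,T]$, and
\begin{equation}\label{bound}
\E N_T(X)\le C\cE(X_0)+\Gamma(1+T).
\end{equation}
There are Borel maps $S_t:C([0,t];\cH)\to\cV$, independent of $X_0$, such that $X(t;X_0)=S_t(X_0+\xi)$ almost surely. In particular, $X$ is adapted.
\end{thm}

\begin{proof}
Apply Proposition~\ref{compact} with $\eps_k=0$. It shows that the inputs having a solution with $N_T\le M$ form a closed subset of $C([0,T];\cH)$, on which the solution depends continuously on the input. Taking the union over integers $M$, we see that the map sending an input to its solution, or to zero if it has none, is Borel. Evaluation at time $T$ defines $S_T$.

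By Fatou's lemma, the expectation of $\liminf_{k}N_T(X^{1/k})$ is at most the right side of \eqref{mom}. So this lower limit is finite for almost every outcome. Fix such an outcome and a subsequence, depending on it, along which the lower limit is attained. Since $h^{1/k}\to X_0+\xi$ in $C([0,T];\cH)$, Proposition~\ref{compact} gives a solution $X$ with input $X_0+\xi$ and $N_T(X)\le\liminf_kN_T(X^{1/k})$. It is unique by Proposition~\ref{stability} and measurable by the first paragraph, and \eqref{bound} follows. By uniqueness, the solutions for $T=1,2,\dots$ extend one another.
\end{proof}

\begin{rem}\label{same}
The solutions of \eqref{model} considered in \cite{AI2} satisfy \eqref{eq}, are essentially bounded in $\cV$, and have $u\in L^2(0,T;H^2)$, almost surely. They are continuous in $\bH^{-2}$ by \eqref{AB}, hence in $\cH$ by the compactness of $\{\cE\le M\}$. They therefore coincide with ours.
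\end{rem}

\section{Markov Semigroup}\label{sec3}

For $X_0\in\cV$, a Borel set $G\subset\cV$ and a bounded Borel function $\varphi$ on $\cV$, let
\[
P_t(X_0,G)=\PP(X(t;X_0)\in G),\qquad P_t\varphi(X_0)=\E\,\varphi(X(t;X_0)).
\]
These are Borel functions of $X_0$ by Theorem~\ref{wellposed} and Fubini's theorem. By Remark~\ref{same}, the $P_t$ are the transition kernels of \cite[Section 4]{AI2}. We denote by $\cV_{\cH}$ the set $\cV$ with the metric of $\cH$.

\begin{thm}\label{feller}
For $s,t\ge0$ we have $P_{s+t}=P_sP_t$, and $P_t$ maps $C_b(\cV_{\cH})$ into itself.
\end{thm}

\begin{proof}
The path $\xi^s=\xi(s+\cdot)-\xi(s)$ has the law of $\xi$ and is independent of $\xi|_{[0,s]}$. By \eqref{eq}, $X(s+\cdot)$ is the solution with input $X(s)+\xi^s$, so $X(s+t)=S_t(X(s)+\xi^s)$. Hence
\[
\E\big[\varphi(X(s+t))\,\big|\,\xi|_{[0,s]}\big]=P_t\varphi(X(s)),
\]
and taking expectations proves the first claim.

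Let $X_0^k\to X_0$ in $\cV_{\cH}$. We apply \eqref{stab} with $X_1=X(\cdot\,;X_0)$, so that the exponential factor does not depend on $k$. It follows that $X(t;X_0^k)\to X(t;X_0)$ in $\cV_{\cH}$ almost surely. Dominated convergence proves the second claim.
\end{proof}

\section{Existence of an Invariant Measure}\label{sec4}

Since $H^1\subset L^4$, the following statement contains the main theorem of \cite{AI2}.

\begin{thm}\label{main}
Assume \eqref{hyp}. There is a Borel probability measure $\mu$ on $\cV$ such that
\[
\int_{\cV}P_t(X,G)\,d\mu(X)=\mu(G)
\]
for all $t\ge0$ and all Borel sets $G\subset\cV$. Moreover, $\int\big(\|q\|_{L^4}^4+\|\Delta u\|_{L^2}^2\big)\,d\mu<\infty$.
\end{thm}

\begin{proof}
We use the Krylov--Bogoliubov averages $\nu_T=\frac1T\int_0^TP_t(0,\cdot)\,dt$, $T\ge1$. By \eqref{bound},
\[
\int\cD\,d\nu_T\le\frac1T\,\E N_T(X(\cdot\,;0))\le2\Gamma .
\]
Thus $\nu_T(\cD>M)\le2\Gamma/M$, and $\{\cD\le M\}$ is a compact subset of $\cV_{\cH}$. A tight family of probability measures on a metric space, complete or not, is relatively compact for weak convergence (Prokhorov's theorem, \cite[Theorem 5.1]{B}). So $\nu_{T_k}$ converges weakly to a probability measure $\mu$ on $\cV_{\cH}$ for some $T_k\to\infty$, and $\int\cD\,d\mu\le2\Gamma$ by lower semicontinuity.

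Let $\varphi\in C_b(\cV_{\cH})$. By Theorem~\ref{feller},
\[
\int(P_t\varphi-\varphi)\,d\mu=\lim_{k\to\infty}\frac1{T_k}\Big(\int_{T_k}^{T_k+t}P_s\varphi(0)\,ds-\int_0^tP_s\varphi(0)\,ds\Big)=0 .
\]
Bounded continuous functions determine Borel probability measures on a metric space, and $\cV_{\cH}$ has the same Borel sets as $\cV$. Hence $\mu$ is invariant.
\end{proof}

\begin{rem}
The assumption that the $g_l$ have mean zero is also in force in \cite[Section 4]{AI2}, where the kernels act on mean-zero pairs. It is necessary, since otherwise some component of the mean of $u$ is a nonzero multiple of a Brownian motion.
\end{rem}

\begin{rem}
To obtain a measure on $H^{1/2}\times H^2$, as in \cite{AGI}, add $\|q\|_{L^2}^2$ to $\cE$ and $\|q\|_{H^{1/2}}^2$ to $\cD$. The only change is that the inequality
\[
d\|q\|_{L^2}^2+2\|q\|_{H^{1/2}}^2\,dt\le\Gamma\,dt+2\sum_l(q,J_\eps\tilde g_l)\,dW_l
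\]
is added to the two It\^o identities in the proof of Proposition~\ref{moment}.
\end{rem}

\section{Subcritical Dissipation}\label{sec5}

The paper \cite{AI2} ends with a variant of its main theorem in which $\La q$ is replaced by $\La^\alpha q$, $\alpha>1$. Our proof covers this variant in the range of \eqref{kernel}. We do not treat $\alpha\ge2$.

\begin{thm}
Let $1<\alpha<2$. Theorems~\ref{wellposed}--\ref{main} hold with $\La^\alpha q$ in place of $\La q$ in \eqref{model}, with constants depending also on $\alpha$.
\end{thm}

\begin{proof}
The dissipation of the charge enters only through \eqref{AB}, \eqref{diff}, \eqref{poincare} and \eqref{mild}. The bounds in \eqref{AB} and \eqref{mild} are unchanged, and \eqref{poincare} follows from \eqref{kernel} as before. Since $|k|^{\alpha-1}\ge1$ for $k\neq0$, the frequency truncation gives the time-integrated form of \eqref{diff} with $\le$ in place of equality. This is all that Gr\"onwall's lemma requires.
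\end{proof}

\end{document}
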